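\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\tilde{\bm b}}
\newcommand{\uu}{\check{\bm u}}
\newcommand{\Jtan}{J_{\mathrm{tan}}}
\newcommand{\Jsl}{J_{\mathrm{sl}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Path functionals of vector-valued Gaussian processes]{A Short Proof of the High-Level Asymptotics for Path Functionals of Vector-Valued Gaussian Processes}
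\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ievlev, Novikov and Shashkov determined the exact asymptotics of
\[
  \mathbb P\{\Gamma_{[0,T]}(\check{\bm u}(\bm X-u\bm b))>L_u\},\qquad u\to\infty,
\]
for a centered $\mathbb R^d$-valued Gaussian process $\bm X$ and a general path functional $\Gamma$. We give a short, self-contained proof under the same hypotheses. It treats the stationary case and the non-stationary regimes $\alpha<\beta$, $\alpha=\beta$ and $\alpha>\beta$ together. One regression inequality supplies all the local Gaussian bounds, and a telescoping sum over unit blocks replaces the large-block double-sum argument. The Pickands-type constant is obtained as a limit of increments, and the limit laws of the first exceedance time follow at once.
\end{abstract}

\keywords{Gaussian process; vector-valued extremes; path functional; sojourn time; Pickands constant}
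\subjclass[2020]{Primary 60G15; secondary 60G70}
\maketitle

\section{Introduction}

Exact tail asymptotics for Gaussian suprema are usually proved by the double-sum method of Pickands and Piterbarg \cite{Pickands,Piterbarg}. Time is cut into blocks of $S$ correlation lengths, the contribution of each block is computed, and pairs of blocks are shown to be negligible as $S\to\infty$. Berman \cite{Berman} developed a parallel theory for sojourn times. For vector-valued processes the double-sum method is due to D\k{e}bicki, Hashorva and Wang \cite{DHW}. It was extended to locally additive fields in \cite{IK} and to sojourns of stationary fields in \cite{DHM}.

Ievlev, Novikov and Shashkov \cite{INS} used this method to evaluate
\begin{equation}\label{eq:P}
  P(u)=\pk{\Gamma_{[0,T]}(\uu(\bm X-u\bm b))>L_u},\qquad u\to\infty,
\end{equation}
for a class of functionals that includes sojourn times, areas and Choquet integrals. Theirs is the only proof we know in this generality. It uses fourteen lemmas, and takes its domination and two-block estimates from \cite[Lemmas 4.7 and 5.1]{DHW} and \cite[Lemma 12]{IK}. It also needs a vector Piterbarg inequality.

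We prove Theorems 1--3 of \cite{INS} from three lemmas. The only external tools are textbook facts about scalar Gaussian fields, stated in Appendix~\ref{app:aux}. There are two simplifications.

\begin{enumerate}[(i)]
\item \emph{One regression inequality.} We condition only on the active coordinates, averaged over two time points. An exceedance forces this vector into a slightly widened, randomly shifted orthant, on which the linear form $\bm w^\top\bm z$ controls $|\bm z|$. Markov's inequality then gives a bound with the correct power of $u$ (Lemma~\ref{lem:reg}). This bound serves as the dominating function in the local limit, as the two-block estimate, and as the localization estimate. No logarithmic layer and no expansion of the generalized variance are needed.

\item \emph{Telescoping over unit blocks.} We split the event in \eqref{eq:P} according to the unit block in which the functional first passes its level. These events are disjoint. Each depends, up to a small error, only on the last $m$ blocks, so its probability is nearly a difference of two local probabilities. This gives the asymptotics and the existence of the constant together. Pairs of blocks still have to be bounded, but adjacent large blocks and iterated Bonferroni estimates disappear.
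\end{enumerate}

Several ingredients are borrowed. Conditioning at the endpoint of a block and adding the process at two times are classical \cite{Pickands,Piterbarg}. Their vector versions, and the reduction to the scalar Borell--TIS inequality through the quadratic program, are in \cite{DHW}. The decomposition in (ii) adapts O'Brien's runs argument \cite{OBrien}, which Albin \cite{Albin} and Albin and Choi \cite{AC} used for scalar suprema in continuous time. Telescoping formulas for cluster functionals of stationary sequences appear in \cite{Yun,Segers}; see also \cite{MW}, where the telescoping-sum approach is credited to Jakubowski. Our contribution is the short estimate in (i), and the observation that union-monotonicity of $\Gamma$ is all that (ii) requires. We do not revisit the Choquet and Parisian applications in \cite{INS}.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains the hypotheses on $\Gamma$ and the constants. The theorems are stated in Sections~\ref{sec:stat}--\ref{sec:times}. Appendix~\ref{app:main} deduces them from two Gaussian estimates. Appendix~\ref{app:aux} proves the regression inequality, and Appendix~\ref{app:tech} derives the two estimates from it.

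\medskip
\noindent\textbf{Notation.} Inequalities between vectors and products of vectors are coordinatewise. We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the associated matrix norm, and $\varphi_\Sigma$ for the $N(\bm0,\Sigma)$ density. Positive constants $c,C$ may change from line to line; they never depend on $u$ or on the position of a block.

Fix $\bm b\in\R^d\setminus(-\infty,0]^d$ and a positive definite matrix $\Sigma$. Let $\bb$ minimize $\bm x^\top\Sigma^{-1}\bm x$ over $\bm x\ge\bm b$, let $g_0>0$ be the minimum, and put $\bm w=\Sigma^{-1}\bb$. The Karush--Kuhn--Tucker conditions say that $\bm w\ge\bm0$ and $w_i(\tilde b_i-b_i)=0$ for all $i$. Set
\[
 I=\{i:w_i>0\},\quad J=I^c,\quad \Jtan=\{j\in J:\tilde b_j=b_j\},\quad \Jsl=J\setminus\Jtan .
\]
Then $I\neq\emptyset$ and
\begin{equation}\label{eq:qp}
 \bm w_I=\Sigma_{II}^{-1}\bm b_I,\qquad
 \bb_J=\Sigma_{JI}\Sigma_{II}^{-1}\bm b_I,\qquad
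 g_0=\bm w^\top\bm b=\bm w^\top\Sigma\bm w .
\end{equation}
Objects indexed by an empty set are omitted. The vector $\uu$ has entries $u$ on $I$, $1$ on $\Jtan$ and $1/u$ on $\Jsl$. Finally,
\[
 a_u=u^{-|I|}\varphi_\Sigma(u\bb)=\mathrm{const}\cdot u^{-|I|}e^{-g_0u^2/2}.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Class of functionals}
Fix a level $L\ge0$. For each non-empty compact $E\subset\R$, let $\Gamma_E:C(E,\R^d)\to\R$ be Borel for the uniform norm. We assume the following for all such $E,E'$ and all $\bm f\in C(\R,\R^d)$.
\begin{enumerate}
\item[($\mathbf B_1$)] If $\Gamma_E(\bm f)>L$, then $\Gamma_{E\cup E'}(\bm f)>L$, and $\bm f(t)>\bm0$ for some $t\in E$. If $\Gamma_{E\cup E'}(\bm f)>L$, then $\Gamma_E(\bm f)>L$ or $\bm f(t)>\bm0$ for some $t\in E'$.
\item[($\mathbf B_2$)] There is a fixed $\lambda_\Gamma\in\R$ such that, for $a>0$ and $t\in\R$,
\[
 \Gamma_{aE+t}(\bm f)>L\iff a^{\lambda_\Gamma}\Gamma_E(\bm f(a\,\cdot+t))>L .
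\]
\end{enumerate}

\subsection{Pickands constants}
The assumptions on $\bm X$ below provide exponents $\alpha,\beta$ and $d\times d$ matrices $V,A$. Let $S_{\alpha,V}(t)$ equal $|t|^\alpha V$ for $t\ge0$ and $|t|^\alpha V^\top$ for $t<0$, and put
\[
 R_{\alpha,V}(t,s)=S_{\alpha,V}(t)+S_{\alpha,V}(-s)-S_{\alpha,V}(t-s).
\]
The four regimes are distinguished by the pair
\[
 (\kappa_*,\theta_*)=
 \begin{cases}
 (1,0)&\text{in the stationary case and if }\alpha<\beta,\\
 (1,1)&\text{if }\alpha=\beta,\\
 (0,1)&\text{if }\alpha>\beta.
 \end{cases}
\]
Let $\bm Z$ be a continuous centered Gaussian process on $[0,\infty)$ with covariance $\kappa_*R_{\alpha,V_{II}}$. Its existence is a by-product of the proof of Lemma~\ref{lem:local}. The \emph{limiting model} is
\[
 \bm q(t)=\kappa_*t^\alpha V_{II}\bm w_I+\theta_*t^\beta(A\bm w)_I,\qquad
 \mathcal W_{\bm x}=\bigl(\bm Z-\bm q-\bm x_I,\ -\bm x_{\Jtan},\ (\bb-\bm b)_{\Jsl}\bigr),
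\]
and its truncated constant is
\begin{equation}\label{eq:H}
 H(S)=\int_{\R^d}e^{\bm x_I^\top\bm w_I-\frac12\bm x_J^\top(\Sigma^{-1})_{JJ}\bm x_J}\,
 \pk{\Gamma_{[0,S]}(\mathcal W_{\bm x})>L}\,d\bm x .
\end{equation}
By ($\mathbf B_1$), $H$ is non-decreasing. The model is \emph{non-trivial} if $H(S)>0$ for some $S>0$. The remaining two assumptions are required for every $S$ and Lebesgue-a.e.\ $\bm x\in\R^d$.
\begin{enumerate}
\item[($\mathbf B_3$)] Almost surely, $\Gamma_{[0,S]}(\mathcal W_{\bm x})\ne L$.
\item[($\mathbf B_4$)] Almost surely, $\Gamma_{[0,S]}$ is continuous at $\mathcal W_{\bm x}$.
\end{enumerate}

\section{Stationary case}\label{sec:stat}

Throughout, $\bm X(t)$, $t\in[0,T]$, is a continuous centered $\R^d$-valued Gaussian process, $R(t,s)=\E{\bm X(t)\bm X(s)^\top}$, and $\Sigma=R(0,0)$ is positive definite. In this section $R(s+t,s)=\mathcal R(t)$, and we assume:
\begin{enumerate}
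\item[($\mathbf R_1$)] $\bm z^\top(\Sigma-\mathcal R(t))_{II}\bm z>0$ for all $\bm z\ne\bm0$ and $t\in(0,T]$.
\item[($\mathbf R_2$)] $\Sigma-\mathcal R(t)=t^\alpha V+o(t^\alpha)$ as $t\downarrow0$, where $\alpha\in(0,2]$ and $\bm w^\top V\bm w>0$.
\end{enumerate}

\begin{theorem}[Stationary case]\label{thm:stat}
Assume $(\mathbf R_1)$--$(\mathbf R_2)$, $(\mathbf B_1)$--$(\mathbf B_4)$ and non-triviality. Then $\cH=\lim_{S\to\infty}H(S)/S$ exists in $(0,\infty)$ and, with $L_u=Lu^{-2\lambda_\Gamma/\alpha}$,
\[
 P(u)\sim T\,\cH\,u^{2/\alpha-|I|}\varphi_\Sigma(u\bb).
\]
\end{theorem}

\noindent See Appendix~\ref{app:tele} for the proof.

\section{Non-stationary case}\label{sec:nonstat}

Suppose now that $R(t,t)$ is positive definite for all $t\in[0,T]$, and let $g(t)=\min_{\bm x\ge\bm b}\bm x^\top R(t,t)^{-1}\bm x$, so that $g(0)=g_0$. We assume:
\begin{enumerate}
\item[($\mathbf D_1$)] $g$ is continuous and $g(t)>g(0)$ for $t\in(0,T]$.
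\item[($\mathbf D_2$)] For some $\alpha\in(0,2]$ and $\beta>0$, as $(t,s)\to(0,0)$ with $t\ge s\ge0$,
\[
 \Sigma-R(t,s)=At^\beta+A^\top s^\beta+V|t-s|^\alpha+o(t^\beta+s^\beta+|t-s|^\alpha),
\]
where $\tau=\bm w^\top A\bm w>0$ and $\bm w^\top V\bm w>0$.
\item[($\mathbf D_3$)] $\E{|\bm X(t)-\bm X(s)|^2}\le C|t-s|^\gamma$ for $s,t$ near $0$, with $\gamma\in[\min\{\alpha,\beta\},2]$.
\end{enumerate}

\begin{theorem}[Non-stationary case]\label{thm:main}
Assume $(\mathbf D_1)$--$(\mathbf D_3)$, $(\mathbf B_1)$--$(\mathbf B_4)$ and non-triviality, and let $L_u=Lu^{-2\lambda_\Gamma/\min\{\alpha,\beta\}}$.
\begin{enumerate}[(a)]
\item If $\alpha<\beta$, then $\cH=\lim_{S\to\infty}H(S)/S$ exists in $(0,\infty)$ and
\[
 P(u)\sim\cH\,\Gamma(1/\beta+1)\,\tau^{-1/\beta}\,u^{2/\alpha-2/\beta-|I|}\varphi_\Sigma(u\bb),
\]
where $\Gamma(\cdot)$ is Euler's function.
\item If $\alpha=\beta$, then $\mathcal P=\lim_{S\to\infty}H(S)\in(0,\infty)$ and $P(u)\sim\mathcal P\,u^{-|I|}\varphi_\Sigma(u\bb)$.
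\item If $\alpha>\beta$, then $\mathcal C=\lim_{S\to\infty}H(S)\in(0,\infty)$ and $P(u)\sim\mathcal C\,u^{-|I|}\varphi_\Sigma(u\bb)$. Here $\bm Z\equiv\bm0$, so the probability in \eqref{eq:H} is an indicator.
\end{enumerate}
\end{theorem}

\noindent See Appendices~\ref{app:short} and~\ref{app:tele} for the proof.

\begin{remark}
The proof gives slightly more. Condition $(\mathbf R_1)$ is used only for $\bm z=\bm w_I$, and $\bm w^\top V\bm w>0$ is not needed in parts \textup{(b)} and \textup{(c)}. In Theorem~\ref{thm:stat} and part \textup{(a)}, $|H(m+1)-H(m)-\cH|\le Ce^{-cm^\alpha}$ for integers $m\ge1$. In particular, $H(m)-m\cH$ converges.
\end{remark}

\section{Exceedance times}\label{sec:times}

Let $\mathfrak t_u=\inf\{t\in(0,T]:\Gamma_{[0,t]}(\uu(\bm X-u\bm b))>L_u\}$, with $\inf\emptyset=\infty$. Put $\sigma_u=1$ in the stationary case and $\sigma_u=u^{-2/\beta}$ otherwise.

\begin{theorem}[Exceedance times]\label{thm:times}
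Under the hypotheses of Theorem~\ref{thm:stat} or~\ref{thm:main}, the law of $\mathfrak t_u/\sigma_u$ given $\mathfrak t_u\le T$ converges weakly to the law on $[0,\infty)$ with distribution function $y\mapsto F(y+)$, where
\[
 F(y)=\begin{cases}
 \min\{y/T,1\}&\text{in the stationary case},\\[2pt]
 \int_0^ye^{-\tau\ell^\beta}d\ell\,\big/\int_0^\infty e^{-\tau\ell^\beta}d\ell&\text{if }\alpha<\beta,\\[2pt]
 H(y)/\lim_{S\to\infty}H(S)&\text{if }\alpha\ge\beta.
 \end{cases}
\]
\end{theorem}

\noindent See Appendix~\ref{app:times} for the proof.

\appendix

\section{Proofs of the main claims}\label{app:main}

\subsection{Rescaling and two estimates}
In the non-stationary case put
\[
 \nu=\min\{\alpha,\beta\},\qquad \rho=u^{-2/\nu},\qquad \kappa=u^2\rho^\alpha,\qquad \theta=u^{2/\beta}\rho .
\]
In the stationary case put $\nu=\alpha$, $\rho=u^{-2/\alpha}$, $\kappa=1$, $\theta=0$, $A=0$, $\tau=0$ and, say, $\beta=1$. For $u\ge1$ we have $\kappa,\theta\in[0,1]$, and $(\kappa,\theta)\to(\kappa_*,\theta_*)$. If $\kappa_*=1$ then $\kappa=1$, and if $\theta_*=1$ then $\theta=1$. For $t,s\in[0,T/\rho]$ define
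\[
 \bm f(t)=\uu(\bm X(\rho t)-u\bm b),\qquad
 D(t,s)=(\theta t)^\beta+(\theta s)^\beta+\kappa|t-s|^\alpha .
\]
We work with the events
\[
 \cA(E)=\{\Gamma_E(\bm f)>L\},\qquad
 \cE(E)=\{\bm f(t)>\bm0\text{ for some }t\in E\cap[0,T/\rho]\},
\]
and abbreviate $\cA[s,t]=\cA([s,t])$, $\cE[s,t]=\cE([s,t])$ and $\cE_k=\cE[k,k+1]$. Applying ($\mathbf B_2$) with $a=1/\rho$ and with $a=1$ gives
\[
 \cA[0,y/\rho]=\{\Gamma_{[0,y]}(\uu(\bm X-u\bm b))>L_u\},\qquad
 \cA[t,t+S]=\{\Gamma_{[0,S]}(\bm f(t+\cdot))>L\}.
\]
In particular $P(u)=\pk{\cA[0,T/\rho]}$. Assumption ($\mathbf B_1$) becomes
\begin{equation}\label{eq:B1}
 \cA(E)\subset\cE(E),\qquad \cA(E)\subset\cA(E\cup E')\subset\cA(E)\cup\cE(E').
\end{equation}
The next two lemmas hold in all four regimes and are proved in Appendix~\ref{app:tech}.

\begin{lemma}[Two-block bound]\label{lem:two}
For all large $u$ and all integers $0\le j,k\le T/\rho$, possibly equal,
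\[
 \pk{\cE_j\cap\cE_k}\le Ca_ue^{-cD(j,k)} .
\]
\end{lemma}

\begin{lemma}[Local limit]\label{lem:local}
Fix $S>0$. Let $t_u\in[0,T/\rho-S]$ satisfy $\theta t_u\to\ell<\infty$, with $t_u=0$ if $\theta_*=1$. Then $H(S)<\infty$ and
\[
 a_u^{-1}\pk{\cA[t_u,t_u+S]}\to e^{-\tau\ell^\beta}H(S).
\]
\end{lemma}

\subsection{The regimes \texorpdfstring{$\alpha\ge\beta$}{alpha >= beta}}\label{app:short}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)} and \textup{(c)}]
Here $\theta=1$. For an integer $m\ge1$, \eqref{eq:B1} gives
\[
 \cA[0,m]\subset\cA[0,T/\rho]\subset\cA[0,m]\cup\bigcup_{k\ge m}\cE_k .
\]
By Lemma~\ref{lem:local} and the case $j=k$ of Lemma~\ref{lem:two},
\[
 H(m)\le\liminf_{u\to\infty}\frac{P(u)}{a_u}\le\limsup_{u\to\infty}\frac{P(u)}{a_u}
 \le H(m)+C\sum_{k\ge m}e^{-ck^\beta}.
\]
The upper bound for $m=1$ and the lower bound for general $m$ show that $H$ is bounded. Its limit is positive by non-triviality. Let $m\to\infty$.
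\end{proof}

\subsection{The stationary case and the regime \texorpdfstring{$\alpha<\beta$}{alpha < beta}}\label{app:tele}
\begin{proof}[Proof of Theorem~\ref{thm:stat} and Theorem~\ref{thm:main}\textup{(a)}]
Here $\kappa=1$ and $\theta\to0$. For positive integers $k,m$ with $k+1\le T/\rho$ let
\[
 \cF_k=\cA[0,k+1]\setminus\cA[0,k],\qquad
 \cF_{k,m}=\cA[k-m,k+1]\setminus\cA[k-m,k]\quad(m<k).
\]
By \eqref{eq:B1}, both events lie in $\cE_k$, and they coincide outside $\cE[0,k-m]$. Lemma~\ref{lem:two} therefore gives
\begin{equation}\label{eq:runs}
 |\pk{\cF_k}-\pk{\cF_{k,m}}|\le\sum_{0\le j<k-m}\pk{\cE_j\cap\cE_k}\le\eps_ma_u,
 \qquad \eps_m=C\sum_{i>m}e^{-ci^\alpha}.
\end{equation}
The events defining $\cF_{k,m}$ are nested. So, if $k=k_u>m$ and $\theta k_u\to\ell<\infty$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:incr}
 a_u^{-1}\pk{\cF_{k_u,m}}\to e^{-\tau\ell^\beta}h_m,\qquad h_m=H(m+1)-H(m).
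\end{equation}

\emph{The constant.} For fixed $k$ we also have $a_u^{-1}\pk{\cF_k}\to h_k$. Hence $|h_k-h_m|\le\eps_m$ for $k>m$. Thus $h_m$ has a finite limit $\cH\ge0$, and $|h_m-\cH|\le\eps_m$. Ces\`aro averaging and the monotonicity of $H$ give $H(S)/S\to\cH$.

Suppose that $\cH=0$. Since $\sum_m\eps_m<\infty$, non-triviality gives $H(m)\uparrow H(\infty)\in(0,\infty)$. The event $\cA[0,3m]$ contains both $\cA[0,m]$ and $\cA[2m,3m]$. By \eqref{eq:B1} and Lemma~\ref{lem:two}, their intersection has probability at most $m\eps_ma_u$. Lemma~\ref{lem:local} then gives
\[
 H(3m)\ge2H(m)-m\eps_m .
\]
Letting $m\to\infty$ yields $H(\infty)\ge2H(\infty)$, which is impossible. So $\cH>0$.

\emph{Summation.} Put $\omega=\rho$ in the stationary case and $\omega=\theta$ otherwise, so that $\omega\to0$. Let $n_u\le T/\rho$ satisfy $\omega n_u\to y\in(0,\infty]$. The $\cF_k$ are disjoint and telescope. By \eqref{eq:B1}, the first and last blocks contribute at most $\pk{\cE_0}+\pk{\cE_{\lfloor n_u\rfloor}}=O(a_u)$. Hence
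\[
 \frac{\omega}{a_u}\pk{\cA[0,n_u]}
 =\frac{\omega}{a_u}\sum_{k=1}^{\lfloor n_u\rfloor-1}\pk{\cF_k}+O(\omega)
 =\int_\omega^{\omega\lfloor n_u\rfloor}\frac{\pk{\cF_{\lfloor\ell/\omega\rfloor}}}{a_u}\,d\ell+O(\omega).
\]
For each $\ell\in(0,y)$, \eqref{eq:runs} and \eqref{eq:incr}, followed by $m\to\infty$, show that the integrand tends to $\cH e^{-\tau\ell^\beta}$. (In the stationary case $\theta=\tau=0$, and the exponential factor is $1$.) Since $\cF_k\subset\cE_k$, Lemma~\ref{lem:two} bounds the integrand by $C$ on $[0,T]$ in the stationary case, and by $Ce^{-c(\ell-1)_+^\beta}$ otherwise. Dominated convergence gives
\begin{equation}\label{eq:sum}
 \frac{\omega}{a_u}\pk{\cA[0,n_u]}\to\cH\int_0^ye^{-\tau\ell^\beta}\,d\ell .
\end{equation}
Take $n_u=T/\rho$. In the stationary case $1/\omega=u^{2/\alpha}$, $y=T$, and the integral is $T$. If $\alpha<\beta$, then $1/\omega=u^{2/\alpha-2/\beta}$, $y=\infty$, and the integral is $\Gamma(1/\beta+1)\tau^{-1/\beta}$.
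\end{proof}

\subsection{Exceedance times}\label{app:times}
\begin{proof}[Proof of Theorem~\ref{thm:times}]
By \eqref{eq:B1}, $\{\mathfrak t_u\le T\}=\cA[0,T/\rho]$, and for $0<y<y'\le T/\sigma_u$,
\[
 \cA[0,y\sigma_u/\rho]\subset\{\mathfrak t_u\le y\sigma_u\}\subset\cA[0,y'\sigma_u/\rho].
\]
After division by $P(u)$, the probabilities of the outer events tend to $F(y)$ and $F(y')$. This follows from Lemma~\ref{lem:local} if $\alpha\ge\beta$, where $\sigma_u=\rho$, and from \eqref{eq:sum} otherwise, where $\sigma_u=\rho/\omega$. Letting $y'\downarrow y$ gives convergence at every positive continuity point of $F$; the stationary case with $y\ge T$ is trivial. As $\mathfrak t_u\ge0$ and $F(\infty)=1$, weak convergence follows.
\end{proof}

\section{Auxiliary results}\label{app:aux}

We use three standard facts about a continuous centered real Gaussian field $\xi$ on a compact set.
\begin{enumerate}
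\item[(G1)] \emph{Borell--TIS inequality} \cite[Theorem 2.1.1]{AT}. The mean $\mu=\E{\sup\xi}$ is finite, and $\pk{\sup\xi>\mu+y}\le e^{-y^2/(2\sigma^2)}$ for $y>0$, where $\sigma^2=\sup\Var\xi$.
\item[(G2)] Suppose that the parameter set is a rectangle in $[0,S]^2$ containing $0$, that $\xi(0)=0$, and that $\Var(\xi(r)-\xi(r'))\le K|r-r'|^\nu$. Then $\E{e^{\lambda\sup|\xi|}}$ is bounded in terms of $\lambda,K,S,\nu$ alone. This is (G1) combined with Dudley's entropy bound \cite[Theorem 1.3.3]{AT}.
\item[(G3)] \emph{Kolmogorov's criterion.} A family of such processes on $[0,S]$, with $\xi(0)=0$ and common $K,\nu$, is tight in $C[0,S]$.
\end{enumerate}

Next we rescale the covariance assumptions. Put
\[
 G(t,s)=u^2(\Sigma-R(\rho t,\rho s)),\qquad
 G^0(t,s)=A(\theta t)^\beta+A^\top(\theta s)^\beta+\kappa S_{\alpha,V}(t-s).
\]
We have $D(t,s)=u^2\bar D(\rho t,\rho s)$, where $\bar D(t,s)$ is $|t-s|^\alpha$ in the stationary case and $t^\beta+s^\beta+|t-s|^\alpha$ otherwise. Use ($\mathbf R_2$), or ($\mathbf D_2$)--($\mathbf D_3$), together with $R(t,s)=R(s,t)^\top$. They show that for each $\eps>0$ there is $\delta>0$ such that $D(t,s)\le\delta u^2$ implies
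\begin{gather}
 \|G(t,s)-G^0(t,s)\|\le\eps D(t,s),\label{eq:exp}\\
 u^2\,\E{|\bm X(\rho t)-\bm X(\rho s)|^2}\le C|t-s|^\nu.\label{eq:hold}
\end{gather}

Fix $S>0$. For any $p>0$ we have $\bigl||y+h|^p-|y|^p\bigr|\le\eps|y|^p+C_\eps$ for all $y\in\R$ and $|h|\le2S$, and similarly for $S_{\alpha,V}$. Since $\theta,\kappa\le1$, moving $t$ and $s$ by at most $S$ changes $D$ and $G^0$ by at most $\eps D(t,s)+C_\eps$. Apply \eqref{eq:exp} at both pairs of points and adjust $\eps$ and $\delta$. For large $u$ and $D(t,s)\le\delta u^2$ we obtain
\begin{equation}\label{eq:slow}
 \|G(t',s')-G(t,s)\|\le\eps D(t,s)+C_\eps\qquad\text{if }|t'-t|,|s'-s|\le S .
\end{equation}

\begin{lemma}[Regression inequality]\label{lem:reg}
For each $S>0$ there are $\delta,c,C>0$ such that the following holds for large $u$. If $t_1,t_2\in[0,T/\rho]$ and $D:=D(t_1,t_2)\le\delta u^2$, then
\[
 \bm N=\tfrac u2\bigl(\bm X_I(\rho t_1)+\bm X_I(\rho t_2)\bigr)-u^2\bm b_I
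\]
has a density $p$, and for all $\bm z\in\R^{|I|}$,
\[
 p(\bm z)\,\pk{\cE[t_1,t_1+S]\cap\cE[t_2,t_2+S]\mid\bm N=\bm z}\le Ca_ue^{-cD-c|\bm z|}.
\]
\end{lemma}

\begin{proof}
All vectors and matrices in this proof are restricted to $I$; thus $\bm w>\bm0$. Put $w_*=\min_iw_i$ and $\lambda=2\sum_iw_i$. Let $\eps\in(0,1)$ be small; constants in $O(\cdot)$ do not depend on it. Since $D(t_i,t_j)\le2D$, we can choose $\delta\le\eps$ so that, for large $u$, \eqref{eq:exp} and \eqref{eq:slow} apply to all four pairs $(t_i,t_j)$, and \eqref{eq:hold} applies within each block $[t_i,t_i+S]$.

\emph{Density.} The covariance of $\bm N/u$ is $\bar\Sigma=\Sigma-u^{-2}\bar G$, where $\bar G=\frac14\sum_{i,j}G(t_i,t_j)$. By \eqref{eq:exp}, $\bar G=O(D)$, so $\bar\Sigma=\Sigma+O(\eps)$ is uniformly positive definite. Also
\[
 \bm w^\top\bar G\bm w=\tau\bigl((\theta t_1)^\beta+(\theta t_2)^\beta\bigr)
 +\tfrac12\kappa|t_1-t_2|^\alpha\,\bm w^\top V\bm w+O(\eps D)\ge2c_0D,
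\]
with $c_0>0$ independent of small $\eps$. Apply the inequality $\bm y^\top\bar\Sigma^{-1}\bm y\ge2u\bm w^\top\bm y-u^2\bm w^\top\bar\Sigma\bm w$ at $\bm y=u\bm b+\bm z/u$. With \eqref{eq:qp}, it gives
\begin{equation}\label{eq:dens}
 p(\bm z)=u^{-|I|}\varphi_{\bar\Sigma}(u\bm b+\bm z/u)\le Ca_ue^{-\bm w^\top\bm z-c_0D}.
\end{equation}

\emph{Regression.} For $r\in[0,S]^2$ with $t_i+r_i\le T/\rho$, write
\[
 \bm\Delta(r):=\frac u2\sum_{i=1}^2\bigl(\bm X(\rho(t_i+r_i))-\bm X(\rho t_i)\bigr)
 =B(r)(\bm N+u^2\bm b)+\bm\Delta^\circ(r),
\]
where the centered field $\bm\Delta^\circ$ is independent of $\bm N$ and
\[
 u^2B(r)=-\frac14\sum_{i,j}\bigl(G(t_i+r_i,t_j)-G(t_i,t_j)\bigr)\bar\Sigma^{-1}.
\]
By \eqref{eq:slow}, $u^2\|B(r)\|=O(\eps D+C_\eps)$. Hence $\eta:=\sup_r\|B(r)\|=O(\eps)$ for large $u$. Regression does not increase variances, so \eqref{eq:hold} lets us apply (G2) to each coordinate of $\bm\Delta^\circ$. The variable $h=\sup_r|\bm\Delta^\circ(r)+u^2B(r)\bm b|$ is therefore independent of $\bm N$ and satisfies $\E{e^{\lambda h}}\le Ce^{O(\eps D+C_\eps)}$. Now fix $\eps$ so small that
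\begin{equation}\label{eq:mgf}
 \lambda\eta\le w_*/2,\qquad \E{e^{\lambda h}}\le Ce^{c_0D/2}.
\end{equation}

\emph{The orthant.} If both blocks contain an exceedance, then $\bm N+\bm\Delta(r)>\bm0$ for some $r$. Consequently $\bm y:=\bm N+(\eta|\bm N|+h)\bm1\ge\bm0$, and
\[
 \bm w^\top\bm y\ge w_*|\bm y|\ge w_*|\bm N|-w_*(\eta|\bm N|+h).
\]
Since $w_*+\bm w^\top\bm1\le\lambda$, it follows that
\[
 \bm w^\top\bm N\ge w_*|\bm N|-\lambda(\eta|\bm N|+h)\ge\tfrac12w_*|\bm N|-\lambda h .
\]
By independence and Markov's inequality, the conditional probability in the lemma is at most
\[
 \pk{\lambda h\ge\tfrac12w_*|\bm z|-\bm w^\top\bm z}\le e^{\bm w^\top\bm z-w_*|\bm z|/2}\,\E{e^{\lambda h}}.
\]
Multiply by \eqref{eq:dens} and use \eqref{eq:mgf}.
\end{proof}

\section{Technical estimates}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Take $\delta$ from Lemma~\ref{lem:reg} with $S=1$. If $D(j,k)\le\delta u^2$, integrate that lemma over $\bm z$.

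Otherwise, for large $u$, uniform continuity of $\bar D$ shows that on $\cE_j\cap\cE_k$ we have $\bm X(t)>u\bm b$ and $\bm X(s)>u\bm b$ at some point of the fixed compact set
\[
 Q=\{(t,s)\in[0,T]^2:\bar D(t,s)\ge\delta/2\}.
\]
For each $(t_0,s_0)\in Q$ there are $\bm v,\bm v'\ge\bm0$ with $(\bm v+\bm v')^\top\bm b=1$ such that
\[
 \xi(t,s)=\bm v^\top\bm X(t)+\bm v'^\top\bm X(s)\qquad\text{satisfies}\qquad\Var\xi(t_0,s_0)<1/g_0 .
\]
Indeed, in the stationary case $t_0\ne s_0$, and $\bm v=\bm v'=\bm w/(2g_0)$ works by ($\mathbf R_1$). In the non-stationary case we may assume $t_0>0$. Take $\bm v'=\bm0$ and $\bm v=\bm w(t_0)/g(t_0)$, where $\bm w(t_0)$ is the vector $\bm w$ for the matrix $R(t_0,t_0)$. The variance is then $1/g(t_0)<1/g_0$, by \eqref{eq:qp} and ($\mathbf D_1$).

The covariance $R$ is continuous. So $Q$ is covered by finitely many compact neighbourhoods, on each of which one such field $\xi$ has maximal variance below $1/g_0$. An exceedance at both $t$ and $s$ forces $\xi(t,s)>u$. By (G1),
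\[
 \pk{\cE_j\cap\cE_k}\le Ce^{-(g_0/2+2c)u^2}\le Ca_ue^{-cu^2}.
\]
This suffices because $D(j,k)\le u^2\max_{[0,T]^2}\bar D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For $r,r'\in[0,S]$ put $\bm X_u(r)=\bm X(\rho(t_u+r))$ and $G_u(r,r')=G(t_u+r,t_u+r')$. The function $D$ stays bounded at these points. By \eqref{eq:exp}, $G_u$ converges uniformly to
\[
 G_*(r,r')=A(\ell+\theta_*r)^\beta+A^\top(\ell+\theta_*r')^\beta+\kappa_*S_{\alpha,V}(r-r'),
\]
where $\ell\theta_*=0$. We condition on $\bm N=u(\bm X_u(0)-u\bm b)_I$, which is the vector of Lemma~\ref{lem:reg} for $t_1=t_2=t_u$.

\emph{Density.} Let $\Xi=\Sigma_{JJ}-\Sigma_{JI}\Sigma_{II}^{-1}\Sigma_{IJ}$. Then $\Xi^{-1}=(\Sigma^{-1})_{JJ}$ and, by \eqref{eq:qp}, $\varphi_\Sigma(u\bb)=\varphi_{\Sigma_{II}}(u\bm b_I)\varphi_\Xi(\bm0)$. The covariance of $\bm X_u(0)$ is $\Sigma_u=\Sigma-u^{-2}G_u(0,0)$. Expanding the inverse gives
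\[
 u^2\bm b_I^\top\bigl((\Sigma_u)_{II}^{-1}-\Sigma_{II}^{-1}\bigr)\bm b_I\to\bm w^\top G_*(0,0)\bm w=2\tau\ell^\beta .
\]
Hence the density $p(\bm z)=u^{-|I|}\varphi_{(\Sigma_u)_{II}}(u\bm b_I+\bm z/u)$ of $\bm N$ satisfies
\begin{equation}\label{eq:denslim}
 p(\bm z)/a_u\to e^{-\tau\ell^\beta-\bm w_I^\top\bm z}/\varphi_\Xi(\bm0).
\end{equation}

\emph{Conditional law.} Put $\bm\Delta_u(r)=u(\bm X_u(r)-\bm X_u(0))$ and $\bm\zeta_u=(\bm X_u(0)-u\bb)_J$. We have
\[
 \Cov(\bm\Delta_u(r),\bm X_u(0))=-u^{-1}(G_u(r,0)-G_u(0,0))=O(1/u).
\]
Fix $\bm z$ and condition on $\bm N=\bm z$, that is, on $\bm X_u(0)_I=u\bm b_I+\bm z/u$. The Gaussian regression formulas and \eqref{eq:qp} give, uniformly in $r,r'$,
\begin{align*}
 \E{\bm\Delta_u(r)\mid\bm N=\bm z}&\to-(G_*(r,0)-G_*(0,0))\bm w=-\kappa_*r^\alpha V\bm w-\theta_*r^\beta A\bm w,\\
 \Cov(\bm\Delta_u(r),\bm\Delta_u(r')\mid\bm N)&\to G_*(r,0)+G_*(0,r')-G_*(r,r')-G_*(0,0)\\
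 &\qquad=\kappa_*R_{\alpha,V}(r,r').
\end{align*}
Since $\Sigma_u=\Sigma+O(u^{-2})$, the conditional mean of $\bm\zeta_u$ is $O(1/u)$ and its conditional covariance tends to $\Xi$. Its conditional covariance with $\bm\Delta_u(r)$ is $O(1/u)$. By \eqref{eq:hold} and (G3), the conditional laws of $\bm\Delta_u$ are tight. Thus, conditionally, $((\bm\Delta_u)_I,\bm\zeta_u)$ converges weakly to $(\bm Z-\bm q,\bm\zeta)$, where $\bm\zeta\sim N(\bm0,\Xi)$ is independent of $\bm Z$. The three groups of coordinates of $\bm f(t_u+\cdot)$ are
\[
 \bm z+(\bm\Delta_u)_I,\qquad
 (\bm\zeta_u)_{\Jtan}+\frac{(\bm\Delta_u)_{\Jtan}}u,\qquad
 (\bb-\bm b)_{\Jsl}+\frac{(\bm\zeta_u)_{\Jsl}}u+\frac{(\bm\Delta_u)_{\Jsl}}{u^2}.
\]
So $\bm f(t_u+\cdot)$ converges weakly in $C([0,S],\R^d)$ to $\mathcal W_{(-\bm z,-\bm\zeta)}$.

\emph{Integration.} By ($\mathbf B_3$), ($\mathbf B_4$) and Fubini's theorem, for a.e.\ $\bm z$ this limit almost surely avoids the boundary of $\{\Gamma_{[0,S]}>L\}$. For such $\bm z$, the portmanteau theorem gives
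\[
 \pk{\cA[t_u,t_u+S]\mid\bm N=\bm z}\to\pk{\Gamma_{[0,S]}(\mathcal W_{(-\bm z,-\bm\zeta)})>L}.
\]
By \eqref{eq:B1} and Lemma~\ref{lem:reg}, the left side multiplied by $p(\bm z)/a_u$ is at most $Ce^{-c|\bm z|}$. Dominated convergence and \eqref{eq:denslim} show that $a_u^{-1}\pk{\cA[t_u,t_u+S]}$ tends to the finite limit
\[
 e^{-\tau\ell^\beta}\iint e^{-\bm w_I^\top\bm z}\,\frac{\varphi_\Xi(\bm y)}{\varphi_\Xi(\bm0)}\,
 \pk{\Gamma_{[0,S]}(\mathcal W_{(-\bm z,-\bm y)})>L}\,d\bm y\,d\bm z .
\]
With $\bm x_I=-\bm z$ and $\bm x_J=-\bm y$, the double integral is \eqref{eq:H}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}, Springer, New York, 2007.

\bibitem{Albin} J. M. P. Albin, On extremal theory for stationary processes, \emph{Ann. Probab.} 18 (1990), 92--128.

\bibitem{AC} J. M. P. Albin and H. Choi, A new proof of an old result by Pickands, \emph{Electron. Commun. Probab.} 15 (2010), 339--345.

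\bibitem{Berman} S. M. Berman, Sojourns and extremes of stationary processes, \emph{Ann. Probab.} 10 (1982), 1--46.

\bibitem{DHM} K. D\k{e}bicki, E. Hashorva and Z. Michna, Sojourns of vector-valued stationary Gaussian random fields, arXiv:2510.06930, 2025.

\bibitem{DHW} K. D\k{e}bicki, E. Hashorva and L. Wang, Extremes of vector-valued Gaussian processes, \emph{Stochastic Process. Appl.} 130 (2020), 5802--5837.

\bibitem{IK} P. Ievlev and N. Kriukov, Extremes of vector-valued locally additive Gaussian fields with application to double crossing probabilities, arXiv:2401.05527, 2024.

\bibitem{INS} P. Ievlev, S. Novikov and T. Shashkov, Asymptotic behavior of path functionals for vector-valued Gaussian processes at high levels, arXiv:2607.16502, 2026.

\bibitem{MW} T. Mikosch and O. Wintenberger, A large deviations approach to limit theory for heavy-tailed time series, arXiv:1509.00253, 2015.

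\bibitem{OBrien} G. L. O'Brien, Extreme values for stationary and Markov sequences, \emph{Ann. Probab.} 15 (1987), 281--291.

\bibitem{Pickands} J. Pickands III, Upcrossing probabilities for stationary Gaussian processes, \emph{Trans. Amer. Math. Soc.} 145 (1969), 51--73.

\bibitem{Piterbarg} V. I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}, Transl. Math. Monogr. 148, Amer. Math. Soc., Providence, 1996.

\bibitem{Segers} J. Segers, Functionals of clusters of extremes, \emph{Adv. in Appl. Probab.} 35 (2003), 1028--1045.

\bibitem{Yun} S. Yun, The distributions of cluster functionals of extreme events in a $d$th-order Markov chain, \emph{J. Appl. Probab.} 37 (2000), 29--44.

\end{thebibliography}

\end{document}
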